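\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\T}{\mathsf{T}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Va}{\mathsf{V}}
\newcommand{\Vap}{\mathsf{V}_{\mathsf{p}}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Vf}{\mathscr{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\tr}{{\triangle}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dom}{dom}

\title[Affine adjunctions by evaluation]{Affine adjunctions and Nullstellens\"atze by evaluation at the generic solution}
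\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the general affine adjunction of Caramello, Marra and Spada and of their \textit{Nullstellensatz}, both for categories and for possibly infinitary varieties of algebras. The proofs concern one map, which evaluates terms at the generic solution of a system of equations. Its universal property is the adjunction, and the computation of its kernel is the \textit{Nullstellensatz}.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of the main results of Caramello, Marra and Spada \cite{CMS}. We explain the idea for polynomials first, and then pass to algebras and to categories.

Let $k$ be an algebraically closed field, $J$ an ideal of $k[X]=k[X_1,\dots,X_n]$, and $Z\subseteq k^n$ its zero set. Restriction to $Z$ is a surjection
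\[
\varepsilon\colon k[X]/J\longrightarrow\{\text{polynomial functions on }Z\}.
\]
Any homomorphism from $k[X]/J$ to the polynomial functions on a set $Y\subseteq k^m$ is substitution of a polynomial map $x\colon Y\to k^n$. Since the homomorphism annihilates $J$, the map $x$ takes its values in $Z$. This universal property of $\varepsilon$ is the adjunction between systems and solutions. Hilbert's \textit{Nullstellensatz} says when $\varepsilon$ is injective.

In \cite{CMS}, $k$ is replaced by any algebra $A$ in any variety, and $J$ by a congruence $\theta$ on a free algebra. The adjunction persists \cite[Corollary 4.8]{CMS}. The algebraic \textit{Nullstellensatz} \cite[Theorem 4.15]{CMS} characterises the congruences that can be recovered from their solutions, both as intersections of congruences of points and by a subdirect representation. These are Corollary \ref{cor:adj} and Theorem \ref{thm:algnull} below. At the most general level, $A$ is replaced by a functor $\I\colon\T\to\S$ subject to three assumptions \cite[Theorems 2.9 and 2.10]{CMS}. We prove these results, under the same assumptions, as Theorems \ref{thm:adj} and \ref{thm:null}.

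The arrows on both sides of the adjunction are induced, not uniquely, by arrows of $\T$. The original proof defines both functors on such representatives. For each functor it checks that the proposed arrow exists and is independent of the representative \cite[Lemmas 2.6 and 2.8]{CMS}, and it then compares the two hom-sets. We avoid this by following the argument for polynomials literally. We regard the elements of a coordinate object as maps, so that one functor is just precomposition. We allow any arrow into $\I(t)$ to be a solution, so that the solution object is itself the generic solution. The adjunction then reduces to the single line \eqref{eq:key}, which also produces the second functor.

The original proof of the algebraic \textit{Nullstellensatz} goes through the categorical one, and then transfers congruences to the quotient by $\theta$. For this it uses three theorems of \cite{BS}, extended to infinitary algebras: the criterion for embedding into a product, the second isomorphism theorem, and the correspondence theorem. We compute in the free algebra instead, where the three conditions of the theorem become the same implication. That proof uses only the definitions, and Subsection \ref{ss:algnull} can be read without Section \ref{s:adj}.

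The ingredients are classical, and our contribution is only their use to shorten these proofs. Solutions with values in an arbitrary object belong to Grothendieck's functor of points. The construction of an adjoint from universal arrows is in \cite[IV.1, Theorem 2]{ML}. Evaluation maps are the units and counits of concrete dual adjunctions \cite{PT}, although that theory does not directly apply here, since the geometric category is not given as a concrete one. Algebras of functions are the basis of Diers' affine sets \cite{Diers}, and Giuli and Tholen \cite{GT} construct universal arrows in a dual of his setting. The description of coordinate algebras by definable maps is standard. Carai, Lapenta and Spada record it for $\ell$-groups and Riesz spaces, after quoting the adjunction from \cite{CMS}; see \cite[Section 2]{CLS}.

For finitary algebras, the closest forerunners of the \textit{Nullstellensatz} are Plotkin's general theorem on zeros \cite{Pl1}, \cite[Lecture 2]{Pl2} and the separation criterion of Daniyarova, Myasnikov and Remeslennikov \cite[Proposition 4.4]{DMR}. Both are phrased in terms of homomorphisms out of the quotient algebra. A recent extension to classes of algebras \cite[Section 2]{vN} again passes to the quotient through the correspondence theorem. The link between subdirect embeddings and intersections of congruences, which underlies all these results and our proof too, is due to Birkhoff \cite{Bir}.

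\section{The affine adjunction}\label{s:adj}

Fix locally small categories $\T$ and $\S$, a functor $\I\colon\T\to\S$, and an object $\tr$ of $\T$. The operators $\CC,\VV$, the categories $\Q,\D$ and the three assumptions below are those of \cite[Section 2]{CMS}. We do not need the further hypothesis, made there, that $\S$ is well-powered.

\subsection{Points and the operators $\CC$ and $\VV$}

For an object $t$ of $\T$, put $P(t)=\hom_\T(t,\tr)$; its elements play the part of polynomials. A \emph{point of $t$} is any $\S$-arrow $x$ with codomain $\I(t)$. For $f\colon t\to t'$ we write $f(x)$ for $\I(f)\circ x$. We use freely the rules
\[
(p\circ f)(x)=p(f(x)),\qquad f(x\circ g)=f(x)\circ g.
\]
The kernel of evaluation at $x$ is the equivalence relation
\[
\CC(x)=\{(p,q)\in P(t)^2\mid p(x)=q(x)\},
\]
and $x$ is a \emph{solution} of $R\subseteq P(t)^2$ if $R\subseteq\CC(x)$.

\begin{assumption}\label{a:lim}
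Equalisers exist in $\S$, and so do intersections (that is, wide pullbacks) of arbitrary families of subobjects.
\end{assumption}

We represent each subobject by a fixed monomorphism. Let $\VV(R)$ be the intersection of the equalisers of $\I(p)$ and $\I(q)$, for $(p,q)\in R$. An arrow factors through an intersection exactly when it factors through each member, so
\begin{equation}\label{eq:generic}
x\text{ is a solution of }R\iff x=\VV(R)\circ g\text{ for some }g.
\end{equation}
Here $g$ is unique, since $\VV(R)$ is monic. Taking $g$ to be the identity shows that $\VV(R)$ is itself a solution, which we call the \emph{generic solution} of $R$.

\subsection{The categories $\Q$ and $\D$}

An equivalence relation $R$ on $P(t)$ is a \emph{$\tr$-congruence} if
\[
(p_i,q_i)\in R\text{ for all }i\in I\quad\Longrightarrow\quad
\big(w\circ\langle p_i\rangle_{i\in I},\,w\circ\langle q_i\rangle_{i\in I}\big)\in R
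\]
for every power $\tr^I$ that exists in $\T$ and every $w\colon\tr^I\to\tr$. The objects of $\Q$ are the pairs $(t,R)$ with $R$ a $\tr$-congruence on $P(t)$. An arrow $(t,R)\to(u,R')$ is a function $P(t)/R\to P(u)/R'$ that has the form $[p]\mapsto[p\circ f]$ for some $f\colon u\to t$. Such arrows compose as functions.

The objects of $\D$ are the pairs $(u,s)$ with $s$ a subobject of $\I(u)$. An arrow $(u,s)\to(t,s')$ is an $\S$-arrow $g\colon\dom s\to\dom s'$ such that $s'\circ g=f(s)$ for some $f\colon u\to t$. Such arrows compose as in $\S$. In either category, the arrow is said to be \emph{induced} by $f$.

\subsection{The functor $\Cf\colon\D\to\Q^\op$}

\begin{assumption}\label{a:pow}
Every power of $\tr$ that exists in $\T$ is preserved by $\I$.
\end{assumption}

Put $\Cf(u,s)=(u,\CC(s))$. Since $\CC(s)$ is the kernel of $p\mapsto p(s)$, \emph{we identify the class $[p]\in P(u)/\CC(s)$ with the arrow $p(s)$}. For a $\D$-arrow $g$, let $\Cf(g)$ be precomposition with $g$.

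\begin{lemma}\label{l:C}
This defines a functor $\Cf\colon\D\to\Q^\op$. If $f$ induces $g$, then $f$ induces $\Cf(g)$.
\end{lemma}

\begin{proof}
If $p_i(s)=q_i(s)$ for all $i\in I$, then the arrows $\langle p_i\rangle(s)$ and $\langle q_i\rangle(s)$ into the product $\I(\tr^I)$ have the same components. They are therefore equal, and remain so on applying any $w\colon\tr^I\to\tr$. Thus $\CC(s)$ is a $\tr$-congruence. If $s'\circ g=f(s)$, then $p(s')\circ g=(p\circ f)(s)$, so $\Cf(g)$ is a $\Q$-arrow induced by $f$. Precomposition preserves identities and reverses composites.
\end{proof}

\subsection{The dual adjunction}

\begin{assumption}\label{a:cosep}
The object $\tr$ is an \emph{$\I$-coseparator}: for every $t$, two parallel points $x,y$ of $t$ are equal whenever $p(x)=p(y)$ for all $p\in P(t)$.
\end{assumption}

Let $(t,R)$ be a $\Q$-object and $v=\VV(R)$. As $v$ is a solution of $R$, evaluation at $v$ is a well-defined function
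\[
\varepsilon_R\colon(t,R)\longrightarrow\Cf(t,v),\qquad[p]\longmapsto p(v).
\]
It is a $\Q$-arrow, induced by the identity of $t$.

\begin{theorem}[Affine adjunction]\label{thm:adj}
The functor $\Cf$ has a right adjoint $\Vf\colon\Q^\op\to\D$, with counit $\varepsilon$. It is given by $\Vf(t,R)=(t,\VV(R))$, and it takes an arrow induced by $f$ to the arrow induced by $f$.
\end{theorem}

\begin{proof}
Let $h\colon(t,R)\to\Cf(u,s)$ be a $\Q$-arrow, induced by $f\colon u\to t$, so that $h[p]=p(f(s))$. Put $v=\VV(R)$. For every $\D$-arrow $g\colon(u,s)\to(t,v)$ we have
\begin{equation}\label{eq:key}
\Cf(g)\circ\varepsilon_R=h
\iff p(v\circ g)=p(f(s))\text{ for all }p\in P(t)
\iff v\circ g=f(s),
\end{equation}
the second equivalence by Assumption \ref{a:cosep}. Since $p(f(s))=h[p]$ depends only on the $R$-class of $p$, the point $f(s)$ is a solution of $R$. By \eqref{eq:generic}, exactly one $\S$-arrow $g$ satisfies $v\circ g=f(s)$, and this equation makes it a $\D$-arrow induced by $f$. Hence $g\mapsto\Cf(g)\circ\varepsilon_R$ is a bijection
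\[
\hom_\D\big((u,s),(t,v)\big)\longrightarrow\hom_\Q\big((t,R),\Cf(u,s)\big).
\]

Thus each $\varepsilon_R$ is universal, and the adjoint is obtained in the usual way. For a $\Q$-arrow $e\colon(t,R)\to(u,R')$, let $\Vf(e)$ be the unique arrow with $\Cf(\Vf(e))\circ\varepsilon_R=\varepsilon_{R'}\circ e$. Uniqueness makes $\Vf$ a functor, and the equation makes $\varepsilon$, and hence the bijection, natural. If $f$ induces $e$, then it induces $\varepsilon_{R'}\circ e$, and so it induces $\Vf(e)$ by the first paragraph.
\end{proof}

The last clauses of Lemma \ref{l:C} and Theorem \ref{thm:adj} show that $\Cf$ and $\Vf$ are exactly the functors of \cite{CMS}.

\begin{remark}
The proof also shows how much of Assumption \ref{a:cosep} is needed. Under Assumptions \ref{a:lim} and \ref{a:pow} alone, all the $\varepsilon_R$ are universal if, and only if, $\Cf$ is faithful. Indeed, the existence of $g$ did not use Assumption \ref{a:cosep}. As $\varepsilon_R$ is surjective, uniqueness says that $\Cf$ is faithful on arrows with codomain of the form $(t,\VV(R))$. This implies faithfulness, because by \eqref{eq:generic} every $(t,s)$ has a monic $\D$-arrow into $(t,\VV(\CC(s)))$.
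\end{remark}

\subsection{The categorical \textit{Nullstellensatz}}

\begin{theorem}\label{thm:null}
Let $(t,R)$ be a $\Q$-object and $v=\VV(R)$. Let $(m_i)_{i\in I}$ be a jointly epic family of arrows into $\dom v$, and put $x_i=v\circ m_i$. The following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $R=\CC(\VV(R))$.
\item $R=\bigcap_{i\in I}\CC(x_i)$.
\item The counit $\varepsilon_R$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
As the family is jointly epic, $p(v)=q(v)$ holds exactly when $p(v)\circ m_i=q(v)\circ m_i$ for all $i$. So $\CC(v)=\bigcap_i\CC(x_i)$, and (i) and (ii) are the same equation. The counit is the projection $P(t)/R\to P(t)/\CC(v)$, which is the identity if (i) holds and is not injective otherwise.
\end{proof}

For monic $x_i$, the equivalence of (i) and (ii) is \cite[Theorem 2.10]{CMS}. Taking $\S=\Set$ and letting the $m_i$ be the elements of $\dom v$ gives \cite[Theorem 2.12]{CMS}.

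\section{Varieties of algebras}

Let $\Va$ be a finitary or infinitary variety \cite{Slo,Lin}, and let $A$ be any algebra in $\Va$. For a cardinal $\nu$, write $\F(\nu)$ for the free algebra on generators $X_\alpha$, $\alpha<\nu$. Each $p\in\F(\nu)$ defines a $\nu$-ary operation on every algebra: $p(a)$ is the image of $p$ under the homomorphism $X_\alpha\mapsto a_\alpha$. Congruences are the equivalence relations compatible with all these operations. For $S\subseteq A^\nu$ and $R\subseteq\F(\nu)^2$, put
\begin{align*}
\CC(S)&=\{(p,q)\in\F(\nu)^2\mid p(a)=q(a)\text{ for all }a\in S\},\\
\VV(R)&=\{a\in A^\nu\mid p(a)=q(a)\text{ for all }(p,q)\in R\}.
\end{align*}
The relation $\CC(S)$ is a congruence, being the kernel of the evaluation homomorphism $\F(\nu)\to A^S$.

Let $\Vap$ be the category of presented algebras $\F(\nu)/\theta$ and their homomorphisms. Let $\D_A$ be the category of subsets of the powers $A^\nu$ and \emph{definable maps}, that is, maps of the form $a\mapsto(f_\alpha(a))_{\alpha<\mu}$ with $f_\alpha\in\F(\nu)$.

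\begin{corollary}[Algebraic affine adjunction]\label{cor:adj}
The functor $\Cf\colon\D_A\to\Vap^\op$, which sends $S\subseteq A^\nu$ to $\F(\nu)/\CC(S)$, is left adjoint to the functor $\Vf$, which sends $\F(\nu)/\theta$ to $\VV(\theta)\subseteq A^\nu$.
\end{corollary}

\begin{proof}
Let $\T$ be the opposite of the full subcategory of $\Va$ on the algebras $\F(\nu)$, and take $\S=\Set$, $\I=\hom_\Va(-,A)$ and $\tr=\F(1)$. Then $P(\F(\nu))=\F(\nu)$ and $\I(\F(\nu))=A^\nu$. A $\T$-arrow $f\colon\F(\nu)\to\F(\mu)$ is a tuple $(f_\alpha)_{\alpha<\mu}$ in $\F(\nu)$, and $\I(f)$ is the map it defines. So $\D=\D_A$, and $\CC$ and $\VV$ are the operators just displayed. Moreover, $\F(\mu)$ is the power $\tr^\mu$ with projections $X_\alpha$, and $\I$ takes these to the projections $A^\mu\to A$. This gives Assumptions \ref{a:pow} and \ref{a:cosep}, while Assumption \ref{a:lim} holds in $\Set$.

The composite $w\circ f$, for $w\in\F(\mu)$, is the value of the operation $w$ at $(f_\alpha)_{\alpha<\mu}$. Hence the $\tr$-congruences are the congruences, and every $\Q$-arrow is a homomorphism. Conversely, given a homomorphism $h\colon\F(\mu)/\theta\to\F(\nu)/\theta'$, choose $f_\alpha$ in the class $h[X_\alpha]$. The homomorphisms $p\mapsto h[p]$ and $p\mapsto[p\circ f]$ agree on the generators, so $f$ induces $h$. Thus $\Q=\Vap$, and Theorem \ref{thm:adj} applies.
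\end{proof}

\subsection{The algebraic \textit{Nullstellensatz}}\label{ss:algnull}

Let $\theta$ be a congruence on $\F(\nu)$. By definition, $\theta\subseteq\CC(\{a\})$ for each $a\in\VV(\theta)$. The quotient maps therefore combine into a homomorphism
\[
\sigma_\theta\colon\F(\nu)/\theta\longrightarrow\prod_{a\in\VV(\theta)}\F(\nu)/\CC(\{a\}),
\qquad[p]\longmapsto\big([p]_{\CC(\{a\})}\big)_{a\in\VV(\theta)},
\]
called the \emph{Birkhoff transform} in \cite{CMS}. A homomorphism into a product is a \emph{subdirect embedding} if it is injective and all its components are surjective. An empty product is a one-element algebra, and an empty intersection of congruences is $\F(\nu)^2$.

\begin{theorem}[Algebraic \textit{Nullstellensatz}]\label{thm:algnull}
Let $A\in\Va$, let $\nu$ be a cardinal, and let $\theta$ be a congruence on $\F(\nu)$. The following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
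\item $\theta=\CC(\VV(\theta))$.
\item $\theta=\bigcap_{a\in\VV(\theta)}\CC(\{a\})$.
\item $\sigma_\theta$ is a subdirect embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p,q\in\F(\nu)$, each of the statements
\[
(p,q)\in\CC(\VV(\theta)),\qquad
(p,q)\in\bigcap_{a\in\VV(\theta)}\CC(\{a\}),\qquad
\sigma_\theta[p]=\sigma_\theta[q]
\]
says that $p$ and $q$ agree on $\VV(\theta)$, which they do whenever $(p,q)\in\theta$. So (i), (ii) and the injectivity of $\sigma_\theta$ each assert the converse: if $p$ and $q$ agree on $\VV(\theta)$, then $(p,q)\in\theta$. The components of $\sigma_\theta$ are quotient maps, hence always surjective.
\end{proof}

By Theorem \ref{thm:null}, these conditions hold precisely when the counit at $\F(\nu)/\theta$ is invertible. They therefore describe the fixed points on the algebraic side of the adjunction of Corollary \ref{cor:adj}.

\end{document}
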